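\documentclass{amsart}
\usepackage{amssymb,adjustbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\POm}{\mathrm{P}\Omega}
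\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}

\begin{document}
\title[Szep's conjecture for almost simple groups]
{A short proof of the generalized Szep conjecture for almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill, Giudici and Spiga determined the factorizations
$G=\Nor_G(\gen x)\Nor_G(\gen y)$ of the almost simple groups whose socle is not
orthogonal of plus type. We give a shorter proof, which needs neither the
classification of the maximal factorizations of the classical groups nor a
computer. We also correct three details in the statement.
\end{abstract}
\maketitle

\section{Introduction}

Szep conjectured that a finite non-abelian simple group is never the product of
the centralizers of two non-identity elements. Fisman and Arad~\cite{FA} proved
this, and Guralnick, Malle and Tiep~\cite{GMT} found a short proof through
products of conjugacy classes. The statement fails for almost simple groups.
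Gill, Giudici and Spiga~\cite[Theorem~1.1]{GGS} classified the exceptions outside
the orthogonal groups of plus type, allowing normalizers of cyclic subgroups in
place of centralizers. We prove their theorem in the following form, with the
lines of the table numbered as in~\cite{GGS}.

\begin{theorem}\label{main}
Let $G$ be an almost simple group whose socle $L$ is not isomorphic to
$\POm_n^+(q)$ with $n\geqslant8$, and let $x,y\in G\setminus\{1\}$. Then
$G=\Nor_G(\gen x)\Nor_G(\gen y)$ if and only if, up to isomorphism and
interchanging $x$ and $y$, the triple $(G,x,y)$ is in Table~$\ref{tab}$.

The equality $G=\Cen_G(x)\Cen_G(y)$ holds in the lines marked $\surd$ and fails in
the unmarked lines. In the lines marked $(\surd)$ it holds if and only if
$G=\Cen_G(x)L\Cen_G(y)$, and in particular whenever $G=\gen{L,x,y}$.
\end{theorem}

\begin{table}[ht]
\begin{adjustbox}{max width=\textwidth}
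\begin{tabular}{|r|l|l|l|l|c|}\hline
Line&Group&$x$&$y$&Remarks&\\\hline
1&$\Sym(n)$&transposition&$n$-cycle&$n$ prime&\\
2&$\Sym(5)$&$|x|\in\{3,6\}$&$5$-cycle&&\\\hline
3&$\PGL_2(r)$&$|x|=r$&fixes no point&&\\
4&$\PSL_2(r)$&$|x|=r$&fixes no point&$r\equiv3\pmod4$&\\
5&$\PGaL_2(16)$&field aut.\ of order $2$&$|y|=17$&&\\
6&$L=\PSL_n(q)$&symplectic involution&homology&$n\geqslant4$ even&$(\surd)$\\
7&$L=\PSL_n(4)$&$|x|=5$, $F[x]\cong\FF_{16}$&homology&
 $n\geqslant4$ even, $G\nleq\PGL_n(4)\gen\tau$&\\\hline
8&$L=\PSU_n(4)$&$|x|=3$, two totally isotropic&homology&
 $n\geqslant4$ even, $4$ divides $|G:L|$&\\
&&eigenspaces of dimension $n/2$&&&\\
9&$L=\PSU_n(q)$&symplectic involution&homology&$n\geqslant4$ even&$(\surd)$\\\hline
10&$L=\PSp_n(q)$&$x=x^*$, $F[x]\cong\FF_{q^2}$&transvection&
 $q$ odd, $n\equiv0\pmod4$&$\surd$\\\hline
11&$L=\POm^-_n(q)$&reflection&$y\ne y^*$, $F[y]\cong\FF_{q^2}$&
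 $n\equiv2\pmod4$&$(\surd)$\\
12&$\Aut(\Omega^-_n(4))$&$|x|=3$, $\dim[V,x]=2$&
 $y\ne y^*$, $F[y]\cong\FF_{16}$&$n\equiv2\pmod4$&\\
13&$\Aut(\Omega^-_n(q))$&reflection&$F[y]\cong\FF_{q^4}$&
 $q\in\{2,4\}$, $n\equiv4\pmod8$&\\\hline
14&$L=\Omega_n(q)$&$x\in\SO(V)$ is $-1$ on a&$(y-1)^2=0$, and $y-1$&
 $q$ odd, $n\equiv1\pmod4$&$\surd$\\
&&hyperplane of minus type&has rank $(n-1)/2$&&\\\hline
\end{tabular}
\end{adjustbox}
\caption{The triples of Theorem~\ref{main}; see Section~\ref{tabnot}.}\label{tab}
\end{table}

Three details differ from the arXiv version of~\cite{GGS}. In Line~8, the
eigenvalues of $x$ do lie in $\FF_{q^2}$. In Line~12, the condition $5\mid n$ has
to be dropped. In Lines~6,~9 and~11, the centralizer factorization is asserted
there for every $G$, but a condition on $G/L$ is needed.

To see the last point, take $L=\PSL_4(25)$. Let
$\delta=\mathrm{diag}(\lambda,1,1,1)$ with $|\lambda|=24$, let $\phi$ be the
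Frobenius map, and let $x$ be the polarity of an alternating form defined over
$\FF_5$. Put $y=\delta^2$ and $G=\gen{L,x,\delta\phi}$. Then $G/L$ is dihedral of
order $8$, and $(G,x,y)$ is in Line~6. However, $\Cen_G(y)\leqslant\PGL_4(25)$ and
$\Cen_G(x)\leqslant L\gen{x,y,\phi}$. Hence both centralizers lie in $L\gen{x,y}$,
which has index $2$ in $G$.

The proof in~\cite{GGS} works through the tables of maximal factorizations of
Liebeck, Praeger and Saxl~\cite{LPS}. It also uses classifications of groups
transitive on subspaces, and \textsc{Magma} computations for more than twenty
socles. The complete classification of factorizations by Guralnick, Li, Wang and
Xia~\cite{GLWX} would give another route, but it too rests on~\cite{LPS}.

Our strategy for classical groups is direct. Primitive prime divisors show that
one factor fixes a point, an antiflag or a plane. The other factor is then
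transitive on such objects. Typically it normalizes a field of endomorphisms, and
each object determines an element of trace $1$ in that field. So transitivity
forces the elements of trace $1$ to be conjugate under field automorphisms, which
happens only in $\FF_4/\FF_2$ and $\FF_{16}/\FF_4$. This one fact excludes the
unwanted cases and produces Lines~7,~8,~12 and~13.

Several ingredients are not new. The observation that an element of primitive
prime order normalizing $\gen x$ centralizes $x$ comes from~\cite{GGS}. Arguments
with permutation characters and with traces of forms are used in~\cite{LPS}, and
the role of $\FF_2$ and $\FF_4$ goes back to Cameron and Kantor~\cite{CK}. Like
\cite{GGS}, we rely on the Classification of the Finite Simple Groups, and for the
exceptional groups on the theorem of Hering, Liebeck and Saxl~\cite{HLS}. No other
classification of factorizations is used.

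\subsection{Notation}
Write $X=\Nor_G(\gen x)$ and $Y=\Nor_G(\gen y)$. For a prime $p$, the $p$-part of
an integer $a$ is $a_p$.

Let $L$ be classical over $\FF_q$, where $q=r^f$ with $r$ prime, and let $f_0$ be
the odd part of $f$. The natural module $V$ has dimension $n$ over $F$. We have
$F=\FF_{q^2}$ and $\eps=-1$ if $L$ is unitary, and $F=\FF_q$ and $\eps=1$
otherwise. \emph{Points} and \emph{planes} are subspaces of dimension $1$ and $2$.

Suppose $n\geqslant3$ and $L\neq\Sp_4(2^f)$. Each $g\in\Aut(L)$ is induced by a
semilinear map with field automorphism $a\mapsto a^{r^i}$, possibly followed, when
$L=\PSL_n(q)$, by the inverse-transpose map $\tau$. Put $\chi(g)=-r^i$ if $\tau$
is involved and $\chi(g)=r^i$ otherwise. We call $g$ \emph{linear} if it is
induced by a linear map, and we give a lift of $g$ the same name.

The group $\Aut(L)$ acts on $\End(V)$ by ring automorphisms and
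anti-automorphisms, with $\tau$ acting as transposition. If $g$ is linear, then
the normalizer of $\gen g$ preserves the algebra $F[g]$. The adjoint of
$c\in\End(V)$ is $c^*$, and $K_0$ is the set of self-adjoint elements of a
commutative algebra $K$. When $L=\PSL_n(q)$, every endomorphism counts as
self-adjoint. For standard facts on forms and on automorphisms of prime order we
refer to~\cite[Chapters~2 and~4]{KL},~\cite[Chapter~3]{BG}
and~\cite[Proposition~4.9.1]{GLS}.

We write $\rho(a)$ for a prime modulo which $r$ has order $a$. Thus
$\rho(a)\equiv1\pmod a$. By Zsigmondy's theorem~\cite{Zs}, $\rho(a)$ exists for
$a\geqslant3$ unless $(r,a)=(2,6)$.

\subsection{Notation for Table~\ref{tab}}\label{tabnot}
Where only $L$ is named, $G$ is any group with socle $L$ that contains $x$ and $y$
and satisfies the remarks. A \emph{homology} is a linear element with eigenspaces
of dimensions $1$ and $n-1$.

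A \emph{symplectic involution} of $\PSL_n(q)$ is the polarity of an alternating
form on $V_0=V$. A symplectic involution of $\PSU_n(q)$ is the conjugation of
$V=V_0\otimes\FF_{q^2}$, where the Hermitian form restricts on the $\FF_q$-space
$V_0$ to a multiple of an alternating form. In both cases such an involution $z$
satisfies $\Cen_{\Aut(L)}(z)/\gen z\cong\mathrm{P}\Gamma\mathrm{Sp}(V_0)$.

We treat $\Alt(5)$, $\Alt(6)$ and $\PSL_3(2)$ as $\PSL_2(5)$, $\PSL_2(9)$ and
$\PSL_2(7)$. We treat $\PSp_4(q)$ with $q$ odd as $\Omega_5(q)$, and $\PSU_4(2)$ as
$\Omega_5(3)$. For $\POm^-_n(q)$ we assume $n\geqslant8$.

\subsection{Structure of the paper}
Section~\ref{prelim} contains the general lemmas. Section~\ref{nonclassical}
deals with the non-classical groups and four small classical groups.
Sections~\ref{LU},~\ref{SO} and~\ref{odd} deal with the other classical groups.
Except when verifying that a line of Table~\ref{tab} occurs, we assume $G=XY$.

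\section{Preliminary remarks}\label{prelim}

\begin{lemma}\label{basic}
The following statements hold, also with $x$ and $y$ interchanged.
\begin{enumerate}
\item[(a)] The factorization persists when $x$ is replaced by a conjugate or by a
non-identity power. Also, $|L:L\cap Y|$ divides $|G:Y|=|X:X\cap Y|$.
\item[(b)] Suppose that $G$ acts faithfully and transitively on a set and that $Y$
fixes an element. Then $X$ is transitive, and no non-identity power of $x$ fixes
an element. In particular, no conjugate of $x$ lies in $Y$.
\item[(c)] The permutation characters $1_X^G$ and $1_Y^G$ have no common
non-principal constituent.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is clear. For~(b), note that the fixed set of a normal subgroup of a
transitive group is empty or everything. For~(c), the inner product of the two
characters is the number of $(X,Y)$-double cosets.
\end{proof}

\begin{lemma}\label{cent}
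Without assuming $G=XY$, suppose that $L=\Cen_L(x)\Cen_L(y)$ and $G=LY$. Then
$G=XY$ and $\Cen_G(x)\Cen_G(y)=\Cen_G(x)L\Cen_G(y)$. This set equals $G$ if
$G=\gen{L,x,y}$.
\end{lemma}
\begin{proof}
The first two claims are immediate. For the last, $L\gen y$ is normal in $G$, so
$G=\gen xL\gen y$.
\end{proof}

\begin{lemma}\label{trace}
Let $k\geqslant2$. A subgroup $A$ of $\Aut(\FF_{q^k})$ is transitive on the elements
of trace $1$ over $\FF_q$ if and only if $k=2$, $q\in\{2,4\}$ and
$A=\Aut(\FF_{q^2})$.
\end{lemma}
\begin{proof}
There are $q^{k-1}\geqslant2f(k-1)\geqslant kf$ such elements, and $|A|\leqslant kf$.
Equality holds throughout only in the stated cases. In those cases $A$ is a cyclic
$2$-group whose involution fixes only elements of trace $0$, so $A$ acts regularly.
\end{proof}

For the rest of this section, $L$ is classical, $n\geqslant3$ and
$L\ne\Sp_4(2^f)$. Let $d>n/2$. A prime divisor $t$ of $|L|$ is
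\emph{$d$-primitive} if
\begin{itemize}
\item $\eps q$ has order $d$ modulo $t$, and $t\nmid2f(|F|-1)$; and
\item $t>n$ when $L$ is linear or unitary.
\end{itemize}
The Sylow $t$-subgroups of $\Aut(L)$ are then cyclic and lie in $L$. A subgroup
$T$ of order $t$ lifts uniquely to a group of order $t$ on $V$. We have
$V=W\oplus U$, where $W=[V,T]$ has dimension $d$ and $U=\Cen_V(T)$.

The eigenvalues on $W$ of a generator of $T$ are distinct and form one orbit of
$\lambda\mapsto\lambda^{\eps q}$. Hence the algebra $E=F[T|_W]$ is its own
centralizer in $\End(W)$. It is a field, except that for $L$ unitary and $d$ even
it is a sum of two fields interchanged by the adjoint. In every case $E_0$ is a
field. If $L$ is symplectic or orthogonal, then $d$ is even and $a^*=a^{q^{d/2}}$
for $a\in E$. If $L$ is orthogonal, then $W$ has minus type.

\begin{lemma}\label{ppd}
Suppose that $T$ normalizes $\gen z$, where $z\in\Aut(L)$. Then $T$ centralizes
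$z$, and $\chi(z)$ is a power of $\eps q$ modulo $t$. If $z$ is linear, then
$z=z_W\oplus z_U$ with $z_W\in E$.
\end{lemma}
\begin{proof}
Suppose that $T$ does not centralize $z$. Then it acts faithfully on a subgroup
$\gen{z_0}\leqslant\gen z$ of prime order $s\equiv1\pmod t$. We have
$\gen{z_0}=[z_0,T]\leqslant L$, $s\ne r$ and $s>2t>n$. So $z_0$ lifts uniquely to an
element of order $s$ of the quasisimple group on $V$, and $T$ permutes its
eigenvalues other than $1$ semiregularly. This gives $t\leqslant n$, so $L$ is
symplectic or orthogonal. But then the eigenvalues are closed under inversion and
$t$ is odd, whence $2t\leqslant n$, a contradiction.

Thus $z$ centralizes $T$, and hence its lift. In particular
$\lambda\mapsto\lambda^{\chi(z)}$ permutes the eigenvalues of a generator. The
remaining claims follow.
\end{proof}

\begin{lemma}\label{two}
Suppose that a linear element $z$ centralizes subgroups $T$ and $T'$ as above, with
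$d=n$ and $d=n'$ respectively. Here $n'=n-1$ in the linear and unitary cases, and
$n'=n-2$ in the symplectic and orthogonal cases. Then $z$ is scalar.
\end{lemma}
\begin{proof}
The algebra $K=F[z]$ lies in the algebra $E$ of $T$, and it acts on $\Cen_V(T')$.
If $n'=n-1$, this gives an $\FF_q$-homomorphism from the field $K_0$ to $\FF_q$, so
$K=F$. If $n'=n-2$, then $K$ is a field of degree at most $2$ over $F$. The adjoint
acts on $K$ both as the $q^{n/2}$th and as the $q^{n/2-1}$th power map, so again
$K=F$.
\end{proof}

\section{Proof of Theorem~\ref{main} for sporadic, exceptional and alternating
groups}\label{nonclassical}

\begin{proposition}\label{small}
$L$ is not sporadic, and is none of ${}^2F_4(2)'$, $\PSL_6(2)$, $\Sp_6(2)$,
$\Sp_8(2)$, $\Omega_8^-(2)$.
\end{proposition}
\begin{proof}
We use the centralizer orders and maximal subgroups in~\cite{ATLAS,BHR}. Take $x$
and $y$ of prime order. The largest prime divisor $t$ of $|\Aut(L)|$ divides it only
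once. We may assume that $Y$ has a subgroup $T$ of order $t$. By maximality of $t$,
the group $T$ centralizes $y$.

Unless $L$ is $J_2$ or $McL$, the group $T$ is self-centralizing in $\Aut(L)$. Then
$T=\gen y$, and $|L:L\cap X|$ divides $t(t-1)$. Proper subgroups of such an index
exist only in $M_{11}$, $M_{22}$, $M_{23}$, $\Sp_8(2)$ and $\Omega_8^-(2)$. Just one
class of them normalizes a subgroup of prime order of $\Aut(L)$, namely the
centralizers of reflections in $\Omega^-_8(2)$. Lemma~\ref{inv}(c) below, with
$k=4$, excludes this case.

For $J_2$ and $McL$ we have $|\Cen_G(T)|\leqslant2t$. If $T=\gen y$, then
$|Y|\leqslant2t(t-1)$, which is less than the minimal degree, $100$ or $275$.
Otherwise $y$ is an outer involution and $|G:Y|$ is $1800$ or $113400$
respectively. No normalizer of a subgroup of prime order has order divisible by
this number.
\end{proof}

\begin{proposition}
$L$ is not an exceptional group of Lie type.
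\end{proposition}
\begin{proof}
By~\cite[Theorems~1 and~2]{HLS}, if $G$ is a product of two subgroups not containing
$L$, then one factor meets $L$ in $S$ or in an almost simple group $S.2$, where
$(L,S)$ is one of
\[
(G_2(3^f),\SL_3(3^f)),\qquad(G_2(4),\SU_3(4)),\qquad(F_4(2^f),\Sp_8(2^f)).
\]
(The correction in~\cite[Section~2.2]{GLWX} concerns only the other factor.) Say
this factor is $X$, and take $x$ of prime order. Then $x\notin L$ and $x$
centralizes $S$. So $x$ is a field or graph-field automorphism. This gives
$|\Cen_L(x)|<q^7<|S|$ for $G_2(q)$, and $|\Cen_L(x)|<q^{26}<|S|$ for $F_4(q)$, a
contradiction.
\end{proof}

\begin{proposition}
Theorem~$\ref{main}$ holds for $L=\Alt(n)$ with $n\geqslant7$.
\end{proposition}
\begin{proof}
First let $x$ and $y$ have prime order. Their normalizers in $\Sym(n)$ contain odd
permutations, so we may assume $G=\Sym(n)$. The multiplicity of the irreducible
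character labelled by $(n-2,2)$ in $1_H^G$ is the number of $H$-orbits on
$2$-subsets minus the number of $H$-orbits on points. By Lemma~\ref{basic}(c), we
may assume that it vanishes for $H=Y$. The orbits of $Y$ on points are the support
and the fixed set of $y$. It follows that $y$ is a cycle of length $n$ or $n-1$. So
$|Y|$ is $n(n-1)$ or $(n-1)(n-2)$.

Let $x$ have $k$ cycles of length $s$, and put $b=ks$. Then $|G:X|$ divides $|Y|$
and is a multiple of $\binom nb$. If $b\geqslant n-2$, then
$|X|=(n-b)!\,s^kk!\,(s-1)<(n-2)!$, which is too small. If $3\leqslant b\leqslant n-3$,
then $\binom nb>|Y|$ for $n\geqslant9$, while $\binom nb$ does not divide $|Y|=42$ for
$n=7,8$. So $x$ is a transposition. Then $Y$ is transitive on $2$-subsets, and $y$
is an $n$-cycle.

A transposition is not a square, and an $n$-cycle is self-centralizing. So elements
of composite order give nothing new. Conversely, $\mathrm{AGL}_1(n)$ is transitive
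on $2$-subsets and $\Cen_G(y)$ is not. This is Line~1.
\end{proof}

\section{Classical groups: linear and unitary groups}\label{LU}

\begin{proposition}
Theorem~$\ref{main}$ holds for $L=\PSL_2(q)$ with $q\geqslant5$.
\end{proposition}
\begin{proof}
First let $x$ and $y$ have prime order. As $G$ is $2$-transitive on points,
Lemma~\ref{basic}(c) lets us assume that $Y$ is transitive. Then $y$ fixes no point,
so it lies in a non-split torus of $\PGL_2(q)$, and $|G:Y|=q(q-1)/2$. By
Lemma~\ref{basic}(b), $x$ lies in no such torus. So $x$ is unipotent, split
semisimple, or a field automorphism with fixed field $\FF_{q_1}$. Accordingly $|X|$
divides
\[
q(r-1)f,\qquad2(q-1)f,\qquad\text{or}\qquad q_1(q_1^2-1)f.
\]
We claim that $q(q-1)$ divides this number. If $x$ is unipotent and
$q\equiv3\pmod4$, this holds because $|G:Y|$ is odd. Otherwise $X\cap L$ and
$Y\cap L$ have even order and $L$ has one class of involutions. So $|X\cap Y|$ is
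even and $q(q-1)$ divides $|X|$.

The first case therefore gives $f=1$. The second gives $q\mid2f$, which is
impossible. The third gives $q/q_1\mid f$, so $q=16$, $|x|=2$, $|X|=240$ and
$G=\PGaL_2(16)$.

Now allow arbitrary orders. If $f=1$, then elements of order $r$ are
self-centralizing, and we have Line~3 or~4. If $q=16$, then elements of order $17$
are self-centralizing, and a field automorphism of order $4$ has a normalizer of
order at most $24$. So we have Line~5.

Conversely, in Lines~3 and~4 the group $X$ is a point stabilizer. The dihedral group
$Y$ is transitive if $G=\PGL_2(r)$. If $G=L$, it has order $r+1$, and it is
transitive exactly when its involutions fix no point, that is, when
$r\equiv3\pmod4$. For $r=5$, Line~3 is Line~2 together with the case $n=5$ of
Line~1.

In Line~5 we have $|X||Y|=240\cdot136=2|G|$, and $X\cap Y$ is a $2$-subgroup of
$Y=17{:}8$. The elements of order $4$ in $Y$ lie in $L\gen x$, whereas
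$X\cap L\gen x\cong\Alt(5)\times2$ has none. Thus $|X\cap Y|\leqslant2$ and $G=XY$.
In all these lines $|\Cen_G(x)||\Cen_G(y)|<|G|$.
\end{proof}

For the rest of this section $L=\PSL_n^\eps(q)$ is linear or unitary,
$n\geqslant3$, and $L$ is not $\PSL_3(2)$, $\PSL_6(2)$ or $\PSU_4(2)$. Let $\Pi$ be
the set of self-adjoint idempotents of rank $1$ in $\End(V)$. These are the
antiflags if $\eps=1$, and the non-degenerate points if $\eps=-1$. The group $L$ is
transitive on $\Pi$.

\begin{lemma}\label{fix}
\begin{enumerate}
\item[(a)] A non-linear element of prime order fixes a member of $\Pi$, unless it is
a symplectic involution.
\item[(b)] If $x$ is linear and centralizes a subgroup of $(n-1)$-primitive order,
then $X$ fixes a member of $\Pi$.
\item[(c)] Suppose that $y$ is linear and centralizes a subgroup of $n$-primitive
order. Put $K=F[y]$ and $k=[K_0:\FF_q]$, so that $k\geqslant2$ and $k\mid n$. If $Y$ is
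transitive on $\Pi$, then $k=2$, $q\in\{2,4\}$ and $Y$ induces all of $\Aut(K_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A field automorphism is conjugate to a standard one, which fixes a coordinate
projection. Any other such element is a polarity, or the conjugation of
$V=V_0\otimes\FF_{q^2}$. Unless the corresponding form on $V$ or $V_0$ is
alternating, it has a non-isotropic vector. Projection onto that vector is fixed.

(b) Let $\pi\in\Pi$ be the projection onto $U$. The eigenvalues of $x_W$ form one
orbit of $\lambda\mapsto\lambda^{\eps q}$. The scalar $x_U$ is fixed by this map and
$x\neq1$, so $x_U$ is not among them. Hence $F[x]=F\pi\oplus F[x_W]$. As $E_0$ is a
field, $\pi$ is the only member of $\Pi$ in $F[x]$.

(c) For $\pi\in\Pi$ define $a(\pi)\in K_0$ by
\[
\tr(c\pi)=\Tr_{K_0/\FF_q}\bigl(c\,a(\pi)\bigr)\qquad\text{for all }c\in K_0.
\]
The map $a$ is $Y$-equivariant, and its values have trace $1$. For a unit $b$ of
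$K$, replacing $\pi$ by $b\pi$ (if $\eps=1$) or by $b\pi b^*$ (if $\eps=-1$)
multiplies $a(\pi)$ by $b$ or $bb^*$. These multipliers cover $K_0^\times$. So every
element of trace $1$ is a value of $a$, and Lemma~\ref{trace} applies.
\end{proof}

Write $\{n-1,n\}=\{d,e\}$ with $d$ even and $e$ odd. Put
\[
\mathcal U=\{\rho(2fe)\}\ \text{ if }\eps=-1,\qquad
\mathcal U=\{\rho(fe),\rho(f_0e)\}\ \text{ if }\eps=1.
\]
For $\PSL_3(4)$ and $\PSL_4(4)$ the prime $\rho(fe)$ does not exist, and we omit it.
Each $u\in\mathcal U$ is $e$-primitive, since $u\geqslant2e+1$. Lemma~\ref{ppd} gives
the following.
\begin{enumerate}
\item[(i)] If every $u\in\mathcal U$ divides the order of the normalizer of $\gen z$,
then $z$ is linear. For $\PSL_3(4)$ and $\PSL_4(4)$ we conclude only that
$z\in\PGaL_n(4)$.
\end{enumerate}
Indeed, if $\eps=-1$, then the powers of $-q$ modulo $u$ are the powers of $q^2$. If
$\eps=1$, then $r$ has odd order modulo $\rho(f_0e)$, so $\chi(z)=r^i$, and the prime
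$\rho(fe)$ gives $f\mid i$.

Suppose that $n$ is odd and $E$ belongs to an $n$-primitive prime. Identify $V$ with
$E$. The torus of $\PGL_n^\eps(q)$ lying in $E$ is inverted by a graph involution:
the polarity of the trace form if $\eps=1$, and $v\mapsto v^{q^n}$ if $\eps=-1$. All
graph involutions are conjugate under $\PGL_n^\eps(q)$, and this torus covers
$\PGL_n^\eps(q)/L$. Therefore
\begin{equation}\label{graph}
\text{every graph involution has an $L$-conjugate inverting the torus.}
\end{equation}

\begin{lemma}\label{singer}
If $n$ is prime, then $\eps=1$ and $f$ is even.
\end{lemma}
\begin{proof}
Suppose not. Then we may take $\mathcal U=\{u\}$, and we may assume that $u$ divides
$|Y|$. By~(i), $y$ is linear, and $F[y]=E$ because $n$ is prime. So $Y$ lies in
$N=\Nor_{\Aut(L)}(E)$, which has order $2nf(q^n-\eps)/(q-\eps)$. In particular
\[
|L:L\cap X|_r\leqslant(2nf)_r\leqslant q.
\]
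Take $x$ of prime order. If $x$ is not linear, then $L\cap X=\Cen_L(x)$ has $r$-part
at most $|L|_r^{1/2}$, which contradicts this bound.

Suppose that $x$ is semisimple, with eigenspaces of dimensions $n_1,\dots,n_j$ over
the algebraic closure. Then $|L:L\cap X|_r\geqslant q^a/b_r$, where
$a=\sum_{i<i'}n_in_{i'}$ and $b$ is the order of the group that $L\cap X$ induces on
the eigenspaces. If $j=2$, then $a\geqslant2$, and $b=1$ as $n$ is odd. If
$j\geqslant3$, then $a\geqslant\binom j2$ and $(j!)_r\leqslant q^{a-2}$. Both cases
contradict the bound.

So $x$ is unipotent. The image and kernel of the last non-zero power of $x-1$ form an
$X$-invariant flag. Hence $N$ is transitive on the flags of this type. It contains a
graph involution, which normalizes a Borel subgroup and so fixes one of these flags.
Thus their number divides $|N|/2$. That number is at least
\[
\frac{(q^n-\eps)(q^{n-1}-1)}{(q-\eps)(q-1)},
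\]
with equality if $n=3$. So $(q^{n-1}-1)/(q-1)\leqslant nf$, which forces $n=3$. Then
$q+1$ divides $3f$, and $q=8$. Now there are $|N|/2$ flags, and $x$ is a transvection
with seven conjugates for each flag. Hence $|G:X|>|N|$, a contradiction.
\end{proof}

Put $t=\rho(fd/2)$ if $\eps=-1$ and $d\equiv2\pmod4$, and $t=\rho(fd)$ otherwise. For
$\PSU_6(4)$ take $t=7$. By Lemma~\ref{singer}, the prime $t$ exists and exceeds $n$,
so it is $d$-primitive. Lemma~\ref{ppd} gives two more facts.
\begin{enumerate}
\item[(ii)] If $L\neq\PSU_6(4)$ and $z$ centralizes an element of order $t$, then
$\chi(z)=\pm r^i$ with $f\mid i$ for $\eps=1$ and $f\mid2i$ for $\eps=-1$. So if $z$
has prime order, it is linear or a graph involution.
\item[(iii)] No $z\ne1$ centralizes both an element of order $t$ and an element of
order $u\in\mathcal U$.
\end{enumerate}
For~(iii), such a $z$ is linear: by~(i) if $\eps=-1$, and by~(ii) and the odd order of
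$q$ modulo $u$ if $\eps=1$. Now apply Lemma~\ref{two}.

\begin{lemma}\label{split}
We can write $\{x,y\}=\{z_1,z_2\}$, where $z_1$ centralizes an element of order $t$,
and $z_2$ is linear and centralizes an element of order $u\in\mathcal U$.
\end{lemma}
\begin{proof}
Put $Z_i=\Nor_G(\gen{z_i})$, and choose $z_1$ so that $t$ divides $|Z_1|$. By~(iii),
every $u\in\mathcal U$ divides $|Z_2|$. So~(i) finishes the proof unless $L$ is
$\PSL_3(4)$ or $\PSL_4(4)$ and $z_2$ is not linear.

In that case $u=7$, and the centralizer in $\PGL_n(4)$ of an element of order $7$ has
odd order. Passing to powers, we may assume that $z_2$ is a field involution and that
$z_1$ has prime order. Then $|L:\Cen_L(z_2)|$ is $120$ for $n=3$, and
$2^6\cdot3^2\cdot5\cdot17$ for $n=4$.

Suppose that $z_1$ is linear. For $n=3$ this contradicts Lemmas~\ref{fix}(a),(b)
and~\ref{basic}(b). For $n=4$, the order of $Z_1$ divides $8|\GL_2(16)|/3$, which is
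not divisible by $9$.

So $z_1$ is a graph involution, with centralizer $\Sp_2(4)$ or $\Sp_4(4)$ in
$\PGL_n(4)$. A Sylow $3$-subgroup of $Z_1$ lies in $\Sp_2(2)$ or $\Sp_4(2)$, and hence
in an $L$-conjugate of $\Cen_L(z_2)$. Here we use that $\PSL_3(4)$ has one class of
elements of order $3$, and that $\PSL_4(4)=\PGL_4(4)$. Thus $|G:Z_2|$ is prime to $3$,
a contradiction.
\end{proof}

\begin{proposition}
Theorem~$\ref{main}$ holds for $L=\PSL_n^\eps(q)$.
\end{proposition}
\begin{proof}
Write $x$ for the element in Lemma~\ref{split} associated with $n-1$, and $y$ for the
one associated with $n$.

Suppose that $n$ is odd. Then $y$ is linear, and we may take $x$ of prime order. If $x$
is linear, then Lemma~\ref{fix}(b),(c) gives $2\mid n$. Otherwise $x$ is a graph
involution by~(ii), and~\eqref{graph} contradicts Lemma~\ref{basic}(b).

So $n=2m$ and $x$ is linear. By Lemma~\ref{fix}(b), $Y$ is transitive on $\Pi$. By
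Lemma~\ref{fix}(a),(c), a power of $y$ of prime order is either a symplectic involution
or linear with $k=2$. The normalizer in $L$ of the subgroup it generates has $r$-part
at most $q^{m^2}$, so $|G:Y|_r\geqslant q^{m(m-1)}$.

\smallskip\noindent\textsc{The element $x$.}
The degree $j$ of the field $F[x_W]$ over $F$ divides $n-1$, and $|X|$ divides
$2fj\,|\GL^\eps_{(n-1)/j}(q^j)|$. As $j$ is odd and $j\leqslant2m-1$, we have
$(2fj)_r<q^m$. If $j\geqslant3$, this gives
\[
|X|_r<q^{m+(2m-1)(m-2)/3}\leqslant q^{m(m-1)},
\]
a contradiction. So $x$ is a homology, and its order divides $q-\eps$.

\smallskip\noindent\textsc{The element $y$.}
Let $y_1$ generate the group of linear elements of $\gen y$. If $y_1\neq1$, then
Lemma~\ref{fix}(c) applies to $y_1$. So $q\in\{2,4\}$ and $|y_1|$ divides $q+\eps$. Since
$x$ and $y_1$ are both non-trivial, $q=4$ and $|y_1|=4+\eps$. If $y$ is linear, we have
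Line~7 or~8 with $x$ and $y$ interchanged. Indeed, the remarks in those lines say that
$G$ acts non-trivially on $\FF_4$, and this holds because $Y$ induces $\Aut(\FF_{16})$ on
$K_0$.

Suppose that $y$ is not linear. Then $\gen y$ contains a non-linear element $z$ of prime
order. (If $y_1\neq1$, use that $|y_1|$ is odd and $\Aut(L)/\PGL_n^\eps(4)$ is a
$2$-group.) This $z$ is a symplectic involution. The map $\pi\mapsto\pi+\pi^z$ sends
$\Pi$ onto the set of projections onto non-degenerate planes of $V_0$. So $Y/\gen z$ is
transitive on these planes.

If $\gen y\neq\gen z$, then the normal subgroup $\gen y/\gen z$ contains either the image
of $y_1\neq1$, whose odd prime order divides $q^2-1$, or a field automorphism of prime
order. Each of these fixes a non-degenerate plane. It therefore fixes all of them, which
is absurd. So $y=z$, and we have Line~6 or~9.

\smallskip\noindent\textsc{The converse.}
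We keep $x$ for the homology. Then $X$ is the stabilizer of some $\pi\in\Pi$, so $G=LX$
and $L\cap X=\Cen_L(x)$.

In Lines~6 and~9, the group $\Sp(V_0)$ is transitive on pairs $(v,v')$ with a given
non-zero inner product. Such pairs describe all members of $\Pi$: by the antiflag
$(\gen v,v'^\perp)$ if $\eps=1$, and by the point $\gen{v+\omega v'}$, for a fixed
$\omega\notin\FF_q$, if $\eps=-1$. So Lemma~\ref{cent} applies.

In Lines~7 and~8, a member $\pi$ of $\Pi$ is described by a vector and a linear form on
$\FF_{16}^m$, whose pairing is $a(\pi)$. For $\eps=1$ the space is $V$ itself, and for
$\eps=-1$ the two eigenspaces of $y$ are the space and its dual. So the subgroup
$\SL_m(16)$ centralizing $y$ is transitive on each fibre of $a$. The algebras $K$ in
question form one $L$-class, because the centralizer of $K$ contains elements of every
possible determinant. Hence $G=LY$. As $G$ acts non-trivially on $\FF_4$, the group $Y$
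induces $\Aut(K_0)$. By Lemma~\ref{trace}, it is transitive on $\Pi$.

In Line~7, $\Cen_G(y)$ induces on $K$ only maps sending $y$ to $y^{\pm1}$, so it is
intransitive on $\Pi$. In Line~8, $\Cen_G(x)$ is linear, and the linear elements of
$\Cen_G(y)$ preserve $a$. So $G\ne\Cen_G(x)\Cen_G(y)$ in both lines.
\end{proof}

\section{Classical groups: symplectic groups and orthogonal groups of minus
type}\label{SO}

\begin{proposition}
$L$ is not $\Sp_4(q)$ with $q=2^f\geqslant4$.
\end{proposition}
\begin{proof}
Here $|\Out(L)|=2f$. Let $z\in\Aut(L)$ have prime order. By~\cite{En}
and~\cite[Proposition~4.9.1]{GLS}, $|\Nor_L(\gen z)|$ divides one of the following.
\begin{enumerate}
\item[(a)] $2q(q\pm1)(q^2-1)$, $8(q\pm1)^2$ or $4(q^2\pm1)$, if $z\in L$ has odd order.
\item[(b)] $q^4(q^2-1)$, if $z\in L$ is an involution.
\item[(c)] $|\Sp_4(q^{1/s})|$, if $z$ is a field automorphism of order $s$.
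\item[(d)] $q^2(q^2+1)(q-1)$, if $f$ is odd and $z$ is a graph-field automorphism.
\end{enumerate}
Take $x$ and $y$ of prime order, with $\rho(4f)$ dividing $|Y|$. Then $|L\cap Y|$ divides
$4(q^2+1)$ or is as in~(d). So $2f|L\cap X|$ is a multiple of $q^4(q^2-1)^2/4$ or, with
$f$ odd, of $q^2(q+1)^2(q-1)$.

If $x$ is as in~(a), then the $2$-part of $2f|L\cap X|$ is at most $4qf_2$, which is too
small. In~(b), in~(d), and in~(c) with $s=2$, we would need $q+1\mid f$. In~(c) with
$s\geqslant3$ we have $2f|L\cap X|<2fq^{10/3}<q^5$, which is again too small.
\end{proof}

Now let $L$ be $\PSp_n(q)$, with form $B$, or $\POm_n^-(q)$, with quadratic form $Q$ and
polar form $B$. Put $n=2m$. We allow $n=4$ only in Lemma~\ref{inv}(a), with $q$ odd. In
view of Proposition~\ref{small}, we may assume that the $n$-primitive prime $\rho(fn)$
exists and divides $|Y|$.

By Lemma~\ref{ppd}, $y$ is linear and $K=F[y]$ is a subfield of $E\cong\FF_{q^n}$. Put
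$k=[K_0:F]$. Since $yy^*\in F$, there are two possibilities:
\begin{equation}\label{K}
K=K_0,\ k=2,\ q\text{ odd},\ m\text{ even};\qquad\text{or}\qquad
[K:K_0]=2,\ m/k\text{ odd}.
\end{equation}

The forms lift to $K$, as in~\cite[Section~4.3]{KL}. In the symplectic case
$B=\Tr_{K/F}H$, where $H$ is alternating if $K=K_0$ and skew-Hermitian otherwise. In the
orthogonal case $Q=\Tr_{K_0/F}P$, where $P$ is a non-degenerate quadratic form over $K_0$.
If moreover $K\ne K_0$, then $P(v)=H(v,v)$ with $H$ Hermitian. Elements of $Y$ are
semisimilarities of $H$ and $P$, with multipliers in $F$.

\begin{lemma}\label{inv}
\begin{enumerate}
\item[(a)] If $L$ is symplectic and $Y$ is transitive on points, then $K=K_0$.
\item[(b)] If $L$ is symplectic and $n\geqslant6$, then $Y$ is not transitive on
non-degenerate planes.
\item[(c)] If $L$ is orthogonal and $Y$ is transitive on a $G$-orbit of non-singular
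points, then either $k=1$, or $k=2$, $q\in\{2,4\}$ and $Y$ induces $\Aut(K_0)$.
\item[(d)] If $L$ is orthogonal and $Y$ is transitive on hyperbolic planes, then $k=1$ and
$q\in\{2,4\}$. If $q=4$, then $Y$ acts non-trivially on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $K\neq K_0$. If $K\neq E$, then $H(v,v)$ vanishes for some non-zero $v$
but not for all. If $K=E$, then $\gen v\mapsto H(v,v)F^\times$ takes $(q^m-1)/(q-1)>mf$
values. The group $Y$ permutes them through $\Aut(K)/\gen{*}$, which has order $mf$.

(c) The invariant $P(v)/Q(v)$ of the point $\gen v$ has trace $1$. As $P$ takes every value
in $K_0$, every element of trace $1$ occurs on each $G$-orbit. Apply Lemma~\ref{trace}.

(b), (d) If $K=E$, then $|Y|\leqslant nf(q^m+1)<q^{n-2}(q^m+1)$, which is at most the number
of planes in question. So assume $K\neq E$.

Let $L$ be symplectic. If $K\neq K_0$, then some non-degenerate planes lie in a
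$1$-dimensional $K$-subspace and others do not. If $K=K_0$, choose a basis $v,v'$ of the
plane with $B(v,v')=1$. Then $H(v,v')$ depends only on the plane, and it takes every value
of trace $1$. Since $q$ is odd, Lemma~\ref{trace} proves~(b).

Let $L$ be orthogonal. If $k\geqslant2$, then $\dim_{K_0}V\geqslant4$. So $P$ vanishes on
both singular points of some hyperbolic plane. It does not do so for every such plane, since
it takes non-zero values of trace $0$. Hence $k=1$. For a hyperbolic pair $v,v'$, the set
$\{H(v,v'),H(v',v)\}$ depends only on the plane. It runs through all conjugate pairs of
elements of $K$ of trace $1$. Lemma~\ref{trace} now gives~(d).
\end{proof}

\begin{proposition}
Theorem~$\ref{main}$ holds for $\PSp_n(q)$ with $n\geqslant6$, and for $\POm^-_n(q)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{small}, the $(n-2)$-primitive prime $\rho(f(n-2))$ exists. By
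Lemmas~\ref{ppd} and~\ref{two}, it does not divide $|Y|$. So it divides $|X|$, and
$x=x_W\oplus x_U$ is linear. Here $U$ is a non-degenerate plane, which is hyperbolic if $L$
is orthogonal.

Suppose that $x_W$ is not scalar. As in~\eqref{K}, the field $F[x_W]$ has even degree. If
$x_W$ and $x_U$ have no common eigenvalue, then $X$ preserves $W$ and $U$. Otherwise
$F[x]\cong\FF_{q^2}$.

If $m=3$, then $L$ is symplectic and the second option is impossible: the adjoint would be
trivial on $F[x_W]$ and non-trivial on $F[x_U]$. The first option contradicts
Lemma~\ref{inv}(b).

If $m\geqslant4$, let $e$ be the odd member of $\{m-1,m-2\}$, and put $u=\rho(f_0e)$. Then
$u$ divides $|L|$ but not $2f$, and $q$ has odd order $e>m/2$ modulo $u$. Each of $X$ and
$Y$ normalizes a field $\FF_{q^2}$ acting on $V$ or on $W$. So $|X|$ and $|Y|$ each divide
$2f|\GL_2(q)|$ times the order of one of
\[
\GU_a(q),\qquad\Sp_a(q^2),\qquad\mathrm{O}^{(\pm)}_a(q^2),\qquad\text{with }a\leqslant m.
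\]
Apart from powers of $2$ and $q$, these orders are products of factors $q^j+1$, and of
divisors of $q^{4i}-1$ with $i\leqslant m/2$. None of them is divisible by $u$, a
contradiction.

So we may scale $x$ to have $x_W=1$, and then $x_U$ is an isometry. If $x_U$ has eigenvalue
$1$, then $x$ is a transvection or a reflection, and $X$ fixes a point. Otherwise $X$
preserves $U=[V,x]$. Now apply Lemma~\ref{inv}.
\begin{itemize}
\item If $L$ is symplectic, then $x$ is a transvection and $K=K_0$. This is Line~10, with
$x$ and $y$ interchanged.
\item If $x$ is a reflection, then~\eqref{K} gives Line~11 for $k=1$ and Line~13 for $k=2$.
\item If $L$ is orthogonal and $U=[V,x]$, then $k=1$ and $q\in\{2,4\}$. As
$x_U\in\mathrm{O}_2^+(q)$ has no eigenvalue $1$, we get $q=4$ and $|x|=3$. This is Line~12.
\end{itemize}
In Lines~12 and~13 we have $G=\Aut(L)$. Indeed, $\Out(L)$ is cyclic of order $2f$, and $G$
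contains a reflection if $q=2$ and acts non-trivially on $F$ if $q=4$.

\smallskip\noindent\textsc{The converse.}
In Line~10, the subgroup $\Sp_m(q^2)$ centralizing $y$ is transitive on non-zero vectors. So
it is transitive on each of the two $L$-classes of transvections. The multiplier $y^2$ of $y$
is a non-square, so $y$ interchanges these classes. Hence $G=\Cen_G(x)\Cen_G(y)$.

In Lines~11--13 we have $Y=\Nor_G(K)$. By Witt's lemma, the special unitary group of $H$ is
transitive on vectors with a given non-zero value of $P$. It is also transitive on pairs of
$H$-isotropic vectors with a given non-zero value of $H$.

In Line~11 this gives $L=\Cen_L(x)\Cen_L(y)$. The fields $K$ form one
$L$-class~\cite[Proposition~4.3.18]{KL}, so $G=LY$, and Lemma~\ref{cent} applies.

In Lines~12 and~13, the group $Y$ induces all of $\Aut(K)$, by acting on coordinates in an
$H$-orthonormal basis. By Lemma~\ref{trace}, it is transitive on the values of the invariant
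in Lemma~\ref{inv}(d) or~(c). So it is transitive on the hyperbolic planes or on the
non-singular points, and $G=XY$. On the other hand, the lift of $y$ of order $5$ or $17$
generates $K$ over $\FF_2$. So $\Cen_G(y)$ acts trivially on $K$ and preserves this
non-constant invariant. Hence $G\ne\Cen_G(x)\Cen_G(y)$.
\end{proof}

\section{Classical groups: odd dimensional orthogonal groups}\label{odd}

\begin{proposition}
Theorem~$\ref{main}$ holds for $L=\Omega_n(q)$ with $q$ odd and $n=2m+1\geqslant5$.
\end{proposition}
\begin{proof}
Identify $\Aut(L)$ with the extension of $\SO(V)$ by field automorphisms. We may assume that
$\rho(2mf)$ divides $|X|$. By Lemma~\ref{ppd}, $x=x_W\oplus1$ with $1\ne x_W\in E$. So $X$
fixes the point $U=\Cen_V(x)$. Thus $Y$ is transitive on the set $\mathcal N$ of points whose
perpendicular hyperplane has minus type.

The set $\mathcal N$ spans $V$, and every non-degenerate plane contains a member of it. So a
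proper $Y$-invariant subspace contains no member of $\mathcal N$, and the form has rank at
most $1$ on it. Apply this to a subspace and to its perpendicular space, which have the same
radical. We obtain:
\begin{equation}\label{dim}
\text{every proper non-zero $Y$-invariant subspace has dimension $m$ or $m+1$.}
\end{equation}

Let $y_0$ be a power of $y$ of prime order. It is not semisimple, since $[V,y_0]$ would then
be a proper non-degenerate subspace of dimension at least $2$.

Suppose that $y_0$ is a field automorphism, and let $V_0$ be its space of fixed vectors. By
Lemma~\ref{basic}(b), no member of $\mathcal N$ is spanned by a vector of $V_0$. This rules
out odd order, because non-squares remain non-squares in an extension of odd degree. If
$|y_0|=2$, then each member of $\mathcal N$ lies in the span of a unique plane of $V_0$. Planes
of both plus and minus type arise in this way, which contradicts the transitivity of $Y$.

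So $y_0=1+\nu$ is unipotent, and $y$ is an $r$-element. By~\eqref{dim}, each non-zero power of
$\nu$ has rank $m$ or $m+1$. If $\nu^2\neq0$, then $\nu$ and $\nu^2$ have ranks $m+1$ and $m$.
Then $\nu$ has just one non-trivial Jordan block and $\nu^3$ has rank $m-1$, a contradiction.
So $\nu^2=0$, and $D=[V,y_0]$ is totally singular of dimension $m$. The form $B(\nu v,v')$ is
alternating with radical $D^\perp$, so $m$ is even.

The members of $\mathcal N$ lie outside $D^\perp$, and they map onto the points of $V/D^\perp$.
So $Y$ is transitive on these points. The $r$-group $\gen y$ fixes one of them, and hence all
of them. Thus $y$ is linear. The previous paragraph now applies to $y$ itself, so we may take
$y=y_0$.

Since $Y$ fixes $D$, the group $X$ is transitive on the $\prod_{i=1}^m(q^i+1)$ totally singular
$m$-spaces. If $m\geqslant4$, then $\rho(f(2m-2))$ divides $|X|$. Lemma~\ref{ppd}, and
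Lemma~\ref{two} applied to $W$, show that $x_W$ is scalar. If $m=2$, these subspaces are the
points of the natural module for $\PSp_4(q)$. Then Lemma~\ref{inv}(a) and~\eqref{K} show that
$x$ is an involution. In both cases $x_W=-1$, and we have Line~14. For $n=5$ this is Line~10
for $\PSp_4(q)$.

Conversely, take $(G,x,y)$ in Line~14. As $m$ is even, $x$ has non-square spinor norm, so
$\SO(V)\leqslant G$. Let $v$ and $v'$ span members of $\mathcal N$, with $Q(v)=Q(v')$. The
subgroup $\Sp_m(q)$ of $\Cen_G(y)$ is transitive on the non-zero vectors of $V/D^\perp$. So we
may assume $v\equiv v'\pmod{D^\perp}$.

By Witt's lemma, some isometry $g$ fixes $D$ pointwise and sends $v$ to $v'$. It acts trivially
on $V/D^\perp$, so it commutes with $\nu$. One of $\pm g$ lies in $\SO(V)$. Hence $\Cen_G(y)$ is
transitive on $\mathcal N$, and $G=\Cen_G(x)\Cen_G(y)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

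\begin{thebibliography}{GLWX}
\bibitem[BG]{BG} T.~C.~Burness and M.~Giudici, \emph{Classical groups, derangements and
primes}, Cambridge University Press, 2016.
\bibitem[BHR]{BHR} J.~N.~Bray, D.~F.~Holt and C.~M.~Roney-Dougal, \emph{The maximal subgroups
of the low-dimensional finite classical groups}, Cambridge University Press, 2013.
\bibitem[CCN]{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson,
\emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem[CK]{CK} P.~J.~Cameron and W.~M.~Kantor, 2-transitive and antiflag transitive
collineation groups of finite projective spaces, \emph{J. Algebra} \textbf{60} (1979),
384--422; see also arXiv:1806.02203.
\bibitem[En]{En} H.~Enomoto, The characters of the finite symplectic group $\Sp(4,q)$, $q=2^f$,
\emph{Osaka J. Math.} \textbf{9} (1972), 75--94.
\bibitem[FA]{FA} E.~Fisman and Z.~Arad, A proof of Szep's conjecture on nonsimplicity of certain
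finite groups, \emph{J. Algebra} \textbf{108} (1987), 340--354.
\bibitem[GGS]{GGS} N.~Gill, M.~Giudici and P.~Spiga, A generalization of Szep's conjecture for
almost simple groups, arXiv:2208.08763.
\bibitem[GLS]{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the
finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem[GLWX]{GLWX} R.~M.~Guralnick, C.~H.~Li, L.~Wang and B.~Xia, Factorizations of almost
simple groups with applications, arXiv:2402.18373.
\bibitem[GMT]{GMT} R.~M.~Guralnick, G.~Malle and P.~H.~Tiep, Products of conjugacy classes in
finite and algebraic simple groups, \emph{Adv. Math.} \textbf{234} (2013), 618--652.
\bibitem[HLS]{HLS} C.~Hering, M.~W.~Liebeck and J.~Saxl, The factorizations of the finite
exceptional groups of Lie type, \emph{J. Algebra} \textbf{106} (1987), 517--527.
\bibitem[KL]{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite
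classical groups}, Cambridge University Press, 1990.
\bibitem[LPS]{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, The maximal factorizations of the
finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} \textbf{86}
(1990), no.~432.
\bibitem[Zs]{Zs} K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.}
\textbf{3} (1892), 265--284.
\end{thebibliography}
\end{document}
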